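\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\title{The probability of a Hamiltonian increasing path in a random edge ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Order the edges of $K_n$ uniformly at random, and let $H_n$ be the number of
  Hamiltonian paths whose edges appear in increasing order. Lavrov and Loh
  showed that $H_n>0$ with probability at least $1/e-o(1)$. Martinsson raised
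  this to $1-o(1)$, and conjectured that $H_n/n$ has a log-normal limit.

  We determine the rate of convergence: the probability that there is no
  Hamiltonian increasing path is $\exp(-(\frac12+o(1))\log^2 n)$. We also prove
  Martinsson's conjecture. Finally, we show that the threshold for a
  Hamiltonian increasing path in a randomly ordered $G_{n,p}$ is
  $p=1-\frac{\log n}{n}$, and we find the limiting distribution of the number
  of such paths throughout the critical window.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Erd\H{o}s and Szekeres~\cite{ES} guarantees a long monotone
subsequence in every sequence of distinct numbers. Chv\'atal and
Koml\'os~\cite{CK} asked what can be said when the numbers are written on the
edges of $K_n$. Given such a labeling $f$, a directed path with no repeated
vertex is \emph{increasing} if its labels increase from its first edge to its
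last. Graham and Kleitman~\cite{GK} showed that some increasing path always has
length at least about $\sqrt n$. This was improved by Milans~\cite{Milans}, and
then to $n^{1-o(1)}$ by Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran, and
Wagner~\cite{BKPSTW}. In the other direction, Calderbank, Chung, and
Sturtevant~\cite{CCS} found orderings in which all increasing paths have length
at most $(\frac12+o(1))n$.

Lavrov and Loh~\cite{LL} began the study of the problem for a uniformly random
ordering. Let $H_n$ be the number of Hamiltonian increasing paths. They proved
that
\begin{equation}
  \label{eq:LL}
  \E[H_n]=n \qquad\text{and}\qquad \E[H_n^2]=(e+o(1))n^2,
\end{equation}
deduced that $\Pr[H_n>0]\ge\frac1e-o(1)$, and conjectured that $H_n>0$
asymptotically almost surely (a.a.s.). Martinsson~\cite{Martinsson} proved their
conjecture, without an explicit rate, by using third moment estimates to compare
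$H_n$ with its size-biased version. He also showed that every subsequential
limit of $H_n/n$ has the same moments as
\[
  W=e^{\xi-1/2},\qquad\text{where $\xi$ is a standard normal random variable.}
\]
The law of $W$ is not determined by its moments, and he left convergence to $W$
as a conjecture. Our first result confirms it.

\begin{theorem}
  \label{thm:lognormal}
  As $n\to\infty$, $H_n/n$ converges in distribution to $W$.
\end{theorem}

One can also order the edges of the random graph $G_{n,p}$ at random. Angel,
Ferber, Sudakov, and Tassion~\cite{AFST} showed that the longest increasing path
then has length $(e+o(1))np$ a.a.s., provided that $\frac{\log n}{n}\ll p\ll1$.
We find the point at which it becomes Hamiltonian.

\begin{theorem}
  \label{thm:threshold}
  Fix a real number $x$, let $p=1-\frac{\log n+x}{n}$, and order the edges of
  $G_{n,p}$ uniformly at random. The number of Hamiltonian increasing paths
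  converges in distribution to a Poisson variable with random mean $e^{-x}W$. In
  particular, such a path exists with probability tending to
  $1-\E[\exp(-e^{-x}W)]$.
\end{theorem}

Limit theorems do not describe events whose probability tends to zero, so
neither result says how often a random ordering of $K_n$ fails to have a
Hamiltonian increasing path. Our main theorem answers this with the sharp
constant in the exponent. It shows that, on the logarithmic scale, the lower
tail of $H_n/n$ follows that of $W$ all the way down to the point where the last
path disappears.

\begin{theorem}
  \label{thm:main}
  If $t=t(n)\to\infty$ and $t\le\log n$, then
  $\Pr[H_n<ne^{-t}]=\exp(-(\frac12+o(1))t^2)$. In particular, a uniformly random
  edge ordering of $K_n$ has a Hamiltonian increasing path with probability
  \[
    1-\exp\left(-\left(\tfrac12+o(1)\right)\log^2 n\right).
  \]
\end{theorem}

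We do not determine the lower-order terms in the exponent.
Theorems~\ref{thm:threshold} and~\ref{thm:main} suggest the following answer.

\begin{conjecture}
  As $n\to\infty$, $\Pr[H_n=0]=(1+o(1))\E[e^{-nW}]$.
\end{conjecture}

The proof of Theorem~\ref{thm:lognormal} identifies the source of the
fluctuations of $H_n$, which is the number of short increasing paths whose labels
are close together. This is in the spirit of the small subgraph conditioning
method of Robinson and Wormald~\cite{RW} and Janson~\cite{Janson}, which Lavrov
and Loh proposed for this problem. The same statistic gives the lower bound in
Theorem~\ref{thm:main}. Theorem~\ref{thm:threshold} follows by random thinning;
Chin~\cite{Chin} passed from a log-normal limit to a mixed Poisson limit in this
way for Hamilton cycles in random hypergraphs.

The upper bound in Theorem~\ref{thm:main} needs a different argument. For spin
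glasses and directed polymers, convexity and Gaussian concentration convert
second moment bounds into Gaussian lower tails for the logarithm of the partition
function~\cite{Talagrand,CH}. That route is not available for $H_n$, which can
vanish. Instead, we describe the law of the labels on the bad event one edge at a
time, as in Marton's approach to concentration~\cite{Marton}, and apply the
second moment method under this law to suitably weighted paths. The constant
$\frac12$ is inherited from the constant $e$ in~\eqref{eq:LL}, which is the only
earlier result on increasing paths that we use.

\section{The limiting distribution of $H_n$}
\label{sec:lognormal}

Throughout the paper, the labels $f(e)$ are independent and uniform on $[0,1]$
unless we say otherwise, $H=H_n$, and $n$ is large. Paths are directed, but in
unions and intersections we treat them as sets of undirected edges. We write
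$|\gamma|$ for the number of edges of a path $\gamma$, and $I_\gamma$ for the
indicator that it is increasing.

\subsection{Short paths in short windows}

Set
\[
  m=\left\lceil\frac{n}{\log\log n}\right\rceil,\qquad L=\frac nm,\qquad
  K=\lceil L^2\rceil,\qquad \zeta=(\log n)^{2K}.
\]
Then $L\to\infty$ and $\zeta^K=n^{o(1)}$. Divide $[0,1]$ into $m$ equal
\emph{windows}. Let $\Gamma_b$ be the graph of edges with labels in the $b$-th
window, and let $\Gamma=(\Gamma_1,\dots,\Gamma_m)$. Each $\Gamma_b$ is
distributed as $G_{n,L/n}$. Given $\Gamma$, the labels are independent and
uniform in their windows.

Call a path \emph{short} if it has between $1$ and $K$ edges, and let $N_b$ be
the number of short increasing paths in $\Gamma_b$. Define
\[
  X_b=\frac{e^{-L}}{n}\big(N_b-\E[N_b\mid\Gamma]\big),\qquad
  G=\sum_b X_b,\qquad V_b=\Var[X_b\mid\Gamma],\qquad V=\sum_b V_b.
\]
Given $\Gamma$, the $X_b$ are independent with mean zero. We will show that
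$H/n$ is close to $e^{G-1/2}$.

Let $\cD$ be the event that every $\Gamma_b$ has maximum degree at most $\log n$.
On $\cD$, each edge of $\Gamma_b$ lies on at most $2K^2(\log n)^K\le\zeta$ short
paths in $\Gamma_b$, so moving one label within its window changes $X_b$ by at
most $\zeta/n$. The maximum degree $\Delta$ of $G_{n,L/n}$ satisfies
$\Pr[\Delta\ge j]\le n(eL/j)^j$. Hence
\begin{equation}
  \label{eq:degree}
  \E\big[(\Delta+2)^{2K};\ \Delta+2>\log n\big]=n^{-\omega(1)},
\end{equation}
and in particular $\cD$ holds a.a.s.

We use two concentration inequalities. The first is the bounded differences
inequality~\cite{McDiarmid}: if a function of $j$ independent variables changes
by at most $c$ when one variable changes, then it deviates from its mean by more
than $x$ with probability at most $2\exp(-2x^2/(jc^2))$. The second is as
follows.

\begin{lemma}
  \label{lem:NA}
  Assign the edges of a graph to the $m$ windows independently and uniformly. If
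  $U_b\in[0,n^{-3/4}]$ is a nondecreasing function of the set of edges assigned
  to window $b$, then $\sum_bU_b$ deviates from its mean by more than $n^{-1/8}$
  with probability at most $2\exp(-2n^{1/4})$.
\end{lemma}

\begin{proof}
  The indicators of the events ``$e$ is assigned to $b$'' are negatively
  associated. Therefore so are the $U_b$, which are nondecreasing functions of
  disjoint sets of these indicators. Hoeffding's inequality holds for negatively
  associated variables. See~\cite{DR} for these facts.
\end{proof}

\subsection{A sum over pairs of paths}

For paths $\gamma$ and $\gamma'$, let
\[
  \kappa(\gamma,\gamma')=\E[I_\gamma I_{\gamma'}]-\frac1{|\gamma|!\,|\gamma'|!}
\]
be the covariance of $I_\gamma$ and $I_{\gamma'}$. It vanishes unless the paths
share an edge. If they share an edge and their union is a tree, then they meet in
a single segment. The \emph{shape} $\tau$ of such a pair records the number
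$k\ge1$ of common edges, the numbers of edges of each path before and after the
common segment, and whether the paths traverse that segment in the same
direction. The shape determines the covariance $\kappa(\tau)$ and the number
$u(\tau)=|\gamma|+|\gamma'|-k$ of edges in the union.

\begin{lemma}
  \label{lem:shapes}
  If a set $\cT$ of shapes contains all those in which both paths are short, then
  \[
    e^{-2L}\sum_{\tau\in\cT}L^{u(\tau)}\kappa(\tau)=L+O(1).
  \]
\end{lemma}

\begin{proof}
  We first sum each of the two terms of $\kappa$ over all shapes. The quantity
  $L^{u(\tau)}\E[I_\gamma I_{\gamma'}]$ is the volume of the set of labelings of
  the union by $[0,L]$ that make both paths increasing. An increasing run of
  labels in an interval of length $z$, summed over all numbers of edges, has
  volume $\sum_i z^i/i!=e^z$.

  If $k=1$ and the common label is $x$, the four runs outside the common edge
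  contribute $e^{2x}e^{2(L-x)}$, for either relative direction. The total for
  $k=1$ is thus $2Le^{2L}$. If $k\ge2$, the directions must agree. When the first
  and last common labels are $x$ and $x+y$, the four outer runs and the run of
  $k-2$ inner common edges contribute $e^{2(L-y)}e^y$. So the total for $k\ge2$
  is
  \[
    e^{2L}\int_0^L(L-y)e^{-y}\,dy=e^{2L}(L+O(1)).
  \]
  For the second term of $\kappa$, the shapes with $k$ common edges contribute
  \[
    2L^{-k}\Bigg(\sum_{j\ge k}(j-k+1)\frac{L^j}{j!}\Bigg)^2.
  \]
  This equals $2Le^{2L}$ for $k=1$, and is at most $2L^{2-k}e^{2L}$ for $k\ge2$.
  Subtracting proves the lemma when $\cT$ is the set of all shapes.

  The same computation with $4L$ in place of $L$ gives
  $\sum_\tau(4L)^{u(\tau)}|\kappa(\tau)|=O(Le^{8L})$. Every shape outside $\cT$
  has $u(\tau)>K$, so omitting these shapes changes the left-hand side of the
  lemma by $O(4^{-K}Le^{6L})=o(1)$.
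\end{proof}

\subsection{The variance and the planted mean}

Let $\cG$ be the event that $\cD$ holds and $|V-1|\le L^{-1/2}$. It is determined
by $\Gamma$.

\begin{lemma}
  \label{lem:variance}
  The event $\cG$ holds a.a.s.
\end{lemma}

\begin{proof}
  We have $V_b=e^{-2L}n^{-2}\sum\kappa(\gamma,\gamma')$, summed over pairs of
  short paths in $\Gamma_b$. The expected number of such pairs of shape $\tau$ is
  $(1+O(K^2/n))\,nL^{u(\tau)}$. Any other pair sharing an edge has a union with
  at least as many edges as vertices. These pairs fall into at most
  $K^2(K+2)^{K+1}=n^{o(1)}$ isomorphism classes, each of expected size at most
  $L^{2K}=n^{o(1)}$. By Lemma~\ref{lem:shapes}, $\E[V_b]=(L+O(1))/n$, and so
  $\E[V]=1+O(1/L)$.

  Write $V_b=V_b^+-V_b^-$ by separating the positive and negative values of
  $\kappa$. Both parts are nondecreasing functions of $\Gamma_b$. When $\Gamma_b$
  has maximum degree at most $\log n$, they are at most
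  $\zeta^2(\log n)/n\le n^{-3/4}$. Truncating them at $n^{-3/4}$ therefore has no
  effect on $\cD$, and by~\eqref{eq:degree} it changes their means by
  $n^{-\omega(1)}$. Now apply Lemma~\ref{lem:NA} to each part.
\end{proof}

Fix a Hamiltonian path $P$, and let $\Pr^*$ and $\E^*$ refer to the \emph{planted}
law, obtained by conditioning on $P$ being increasing. If a random variable $Y$
is invariant under permutations of the vertices, then by symmetry
\begin{equation}
  \label{eq:planted}
  \E[HY]=n\E^*[Y].
\end{equation}
Under the planted law, $P_b=P\cap\Gamma_b$ is a possibly empty subpath of $P$.
The lengths $k_b=|P_b|$ are distributed as the numbers of $n-1$ independent
uniform points that fall in each window. Given $\Gamma$, the planted law is
obtained from the original conditional law by sorting the labels along each
$P_b$, so the windows are still independent. Let $\mu_b=\E^*[X_b\mid\Gamma]$ and
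$\mu=\sum_b\mu_b$. Then $\mu_b=0$ if $k_b=0$, and otherwise
\begin{equation}
  \label{eq:mu}
  \mu_b=\frac{e^{-L}}{n}\sum_{\text{short }\gamma\subseteq\Gamma_b}
  k_b!\,\kappa(\gamma,P_b).
\end{equation}
Each summand is a difference of two probabilities, so it has absolute value at
most $1$.

\begin{lemma}
  \label{lem:shift}
  Let $\cE$ be the event that $\max_bk_b\le\zeta^2$ and $|\mu-1|\le L^{-1/2}$.
  Then $\Pr^*[\cD\setminus\cE]\le e^{-\zeta^2}$.
\end{lemma}

\begin{proof}
  The probability that some $k_b$ exceeds $\zeta^2$ is at most
  $m(eL/\zeta^2)^{\zeta^2}\le e^{-2\zeta^2}$. Condition on values of the $k_b$
  that are all at most $\zeta^2$. This determines the $P_b$, and the edges
  outside $P$ are still assigned to windows independently and uniformly.

  We compute the conditional mean of~\eqref{eq:mu}. Fix a shape for
  $(\gamma,P_b)$, and build $\gamma$ outward from the common segment, avoiding
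  the edges of $P\setminus P_b$. Each new vertex can be chosen in
  $n-O(\zeta^2)$ ways, so the expected number of such $\gamma$ in $\Gamma_b$ is
  $(1+O(n^{-1+o(1)}))L^{u(\tau)-k_b}$. If instead $\gamma$ shares an edge with
  $P_b$ and their union is not a tree, then $\gamma$ has more edges outside $P_b$
  than vertices outside $P_b$. There are at most $K(\zeta^2+2)^{K+1}=n^{o(1)}$
  ways to specify how $\gamma$ meets the vertices of $P_b$, and each contributes
  at most $L^K/n$ paths in expectation. Thus the conditional mean of $\mu_b$ is
  $\phi(k_b)/n+O(n^{-2+o(1)})$, where
  \[
    \phi(j)=e^{-L}\frac{j!}{L^j}\sum_{\tau:\ |\gamma|\le K,\ |\gamma'|=j}
    L^{u(\tau)}\kappa(\tau)
  \]
  for $1\le j\le\zeta^2$, and $\phi(j)=0$ otherwise. Note that
  $|\phi(j)|\le n^{o(1)}$ for all $j$.

  Separate the positive and negative terms of~\eqref{eq:mu}. Each part is
  nondecreasing in $\Gamma_b\setminus P$, and is at most
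  $k_b\zeta/n\le n^{-3/4}$ when $\Gamma_b$ has maximum degree at most $\log n$.
  We truncate and apply~\eqref{eq:degree} and Lemma~\ref{lem:NA} as before. The
  conditional probability that $\cD$ holds and
  $|\mu-\frac1n\sum_b\phi(k_b)|>3n^{-1/8}$ is then at most $4\exp(-2n^{1/4})$.

  Finally, $\frac1n\sum_b\phi(k_b)$ is a function of $n-1$ independent points,
  with differences bounded by $n^{-1+o(1)}$. It therefore lies within $n^{-1/8}$
  of its mean, except with probability at most $\exp(-n^{1/2})$. For
  $j\le\zeta^2$ we have
  $\Pr^*[k_b=j]=(1+O(n^{-1+o(1)}))e^{-L}L^j/j!$. By Lemma~\ref{lem:shapes}, the
  mean is $\frac mn(L+O(1))=1+O(1/L)$. Adding up the exceptional probabilities
  proves the lemma.
\end{proof}

\subsection{Exponential tilting}

For real $\theta$, define
\[
  \psi_b(\theta)=\E[e^{\theta X_b}\mid\Gamma],\qquad
  W_\theta=\one_{\cG}\prod_b\frac{e^{\theta X_b}}{\psi_b(\theta)}.
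\]
Note that $\E[W_\theta]=\Pr[\cG]=1-o(1)$.

\begin{prop}
  \label{prop:tilt}
  The following estimates hold uniformly for $|\theta|\le4\log n$.
  \begin{enumerate}
    \item[(i)] On $\cG$, we have
      $\sum_b\log\psi_b(\theta)=\frac12\theta^2V+o(1)$.
    \item[(ii)] If $|\theta|\ge1$, then
      $\E[HW_\theta]=n\exp(\theta+o(|\theta|))$.
  \end{enumerate}
\end{prop}

\begin{proof}
  On $\cD$, the graph $\Gamma_b$ has at most $n\log n$ edges, so the bounded
  differences inequality gives
  \begin{equation}
    \label{eq:subgaussian}
    \Pr\big[|X_b|>x\mid\Gamma\big]\le2\exp\left(-\frac{2x^2n}{\zeta^2\log n}\right).
  \end{equation}
  Hence $V_b\le n^{-1+o(1)}$, and Taylor's theorem gives
  $\psi_b(\theta)=1+\frac12\theta^2V_b+O(n^{-3/2+o(1)})$. Taking logarithms and
  summing proves (i).

  Let $\psi_b^*(\theta)=\E^*[e^{\theta X_b}\mid\Gamma]$. By~\eqref{eq:planted},
  \begin{equation}
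    \label{eq:ratio}
    \E[HW_\theta]=n\E^*\Bigg[\one_{\cG}\prod_b
    \frac{\psi^*_b(\theta)}{\psi_b(\theta)}\Bigg].
  \end{equation}
  On $\cD$, sorting the labels along $P_b$ changes $X_b$ by an amount $Y_b$ with
  $|Y_b|\le k_b\zeta/n$ and conditional mean $\mu_b$. So the product
  in~\eqref{eq:ratio} is at most $e^{|\theta|\zeta}$ on $\cG$. By
  Lemma~\ref{lem:shift}, the event $\cG\setminus\cE$ contributes at most
  $e^{-\zeta^2/2}$ to the expectation, which is negligible compared with
  $e^{-2|\theta|}$.

  On $\cG\cap\cE$ we have $|\theta Y_b|\le n^{-1+o(1)}$,
  and~\eqref{eq:subgaussian} gives
  $\E[|e^{\theta X_b}-1|\mid\Gamma]\le n^{-1/2+o(1)}$. Therefore
  \[
    \psi_b^*(\theta)-\psi_b(\theta)
    =\E\big[e^{\theta X_b}(e^{\theta Y_b}-1)\mid\Gamma\big]
    =\theta\mu_b+O(n^{-3/2+o(1)}),
  \]
  and the product in~\eqref{eq:ratio} is
  $\exp(\theta\mu+o(1))=\exp(\theta+o(|\theta|))$. It remains to check that
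  $\Pr^*[\cG]=1-o(1)$. By~\eqref{eq:planted}, Cauchy--Schwarz, \eqref{eq:LL}, and
  Lemma~\ref{lem:variance}, we have
  $\Pr^*[\cG^c]\le\frac1n(\E[H^2]\Pr[\cG^c])^{1/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lognormal}]
  By Proposition~\ref{prop:tilt}(i), $\E[\one_\cG e^{\theta G}]\to e^{\theta^2/2}$
  for each fixed $\theta$. So $G$ converges in distribution to a standard normal
  variable, and $W_1$, which equals $e^{G-1/2+o(1)}$ on $\cG$, converges in
  distribution to $W$. The same estimate gives
  \[
    \E[W_1^2]=\E\Bigg[\one_\cG\prod_b\frac{\psi_b(2)}{\psi_b(1)^2}\Bigg]=e+o(1).
  \]
  Together with~\eqref{eq:LL} and Proposition~\ref{prop:tilt}(ii), this yields
  $\E[(H/n-W_1)^2]=e-2e+e+o(1)=o(1)$.
\end{proof}

\section{Counting overlapping paths}
\label{sec:overlap}

The remaining proofs need upper bounds on the contribution of pairs and triples
of paths with a given overlap. From now on, $A$, $B$, and $C$ range over the $n!$
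directed Hamiltonian paths. All of the bounds come from the following lemma.

\begin{lemma}
  \label{lem:extend}
  Let $S$ be a set of $c$ edges forming $k$ vertex-disjoint paths, called
  segments, and let $d=n-1-c$. Fix distinct labels on $S$, and let $s$ be the
  measure of the union of the $k$ intervals spanned by the labels of the
  segments. If the other labels are independent and uniform, then the expected
  number of Hamiltonian increasing paths containing $S$ is at most
  \[
    2^k(d+1-k)!\,\frac{(1-s)^d}{d!}.
  \]
\end{lemma}

\begin{proof}
  The other $d$ labels $x_1<\dots<x_d$ of such a path avoid the $k$ intervals, so
  they range over a set of volume $(1-s)^d/d!$. Once they are fixed, the position
  along the path of every edge of $S$ is determined. The path is then specified
  by the directions of the $k$ segments and the order of the $d+1-k$ vertices not
  covered by $S$. Integrating over $x_1,\dots,x_d$ gives the bound.
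\end{proof}

\subsection{Pairs of paths}

For $S\subseteq A\cap B$, let $J(A,B,S)$ be the probability that $A$ and $B$ are
both increasing when they use the same random labels on $S$, but separate
independent labels on all their other edges. Thus
$J(A,B,A\cap B)=\E[I_AI_B]$. Let $J_c$ be the sum of $J(A,B,S)$ over all $A$,
$B$, and $S\subseteq A\cap B$ with $|S|=c$. The next lemma is a variant of the
overlap estimates in~\cite{LL}.

\begin{lemma}
  \label{lem:pairs}
  There is an absolute constant $\beta>0$ such that $J_c=O(n^2e^{-\beta c})$ for
  $c\le0.9n$, and $J_c=O(ne^{-\beta(n-c)})$ for $c>0.9n$. Moreover,
  \begin{equation}
    \label{eq:offdiagonal}
    \sum_{A\ne B,\ |A\cap B|>0.9n}\E[I_AI_B]=O(1).
  \end{equation}
\end{lemma}

\begin{proof}
  We have $J_0=n^2$, so let $c\ge1$ and $d=n-1-c$. Fix $A$ and condition on it
  being increasing. There are $\binom{c-1}{k-1}\binom{d+1}{k}$ sets $S\subseteq A$
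  with $c$ edges and $k$ segments. For each of them, $s$ is a sum of $c-k$ of the
  $n$ spacings between $n-1$ uniform points in $[0,1]$. So $1-s$ has the beta
  distribution with parameters $d+k+1$ and $c-k$ (or equals $1$ if $c=k$), and
  \begin{equation}
    \label{eq:beta}
    \E[(1-s)^d]=\prod_{i=0}^{c-k-1}\frac{d+k+1+i}{2d+k+1+i}
    =\prod_{i=0}^{d-1}\frac{d+k+1+i}{n+i}.
  \end{equation}
  Since $\sum_A\E[I_A]=n$, Lemma~\ref{lem:extend} gives
  \begin{equation}
    \label{eq:Jc}
    J_c\le n(d+1)\sum_{k=1}^{\min(c,\,d+1)}\binom{c-1}{k-1}\frac{2^k}{k!}\E[(1-s)^d].
  \end{equation}
  We will use the inequality $\sum_kx^k/k!^2\le e^{2\sqrt x}$.

  If $c\le0.9n$, each factor of the first product in~\eqref{eq:beta} is at most
  $\frac n{n+d}\le\frac{11}{12}$. Hence
  \[
    J_c\le n^2\left(\tfrac{11}{12}\right)^c\sum_k\frac{(3c)^k}{k!^2}
    \le n^2\left(\tfrac{11}{12}\right)^ce^{2\sqrt{3c}}.
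  \]
  If $c>0.9n$, each factor of the second product is at most
  $y=\frac{3d+1}n\le\frac13$. The $k$-th summand in~\eqref{eq:Jc} is then at most
  \[
    \frac{2^k(3d+1)^{k-1}}{(k-1)!\,k!}\,y^{d+1-k}
    \le2\cdot3^{-d}\,\frac{(18d+6)^{k-1}}{(k-1)!^2}\,(3y)^{d+1-k}.
  \]
  So $J_c\le2n(d+1)3^{-d}e^{2\sqrt{18d+6}}$. This proves both bounds on $J_c$.

  For~\eqref{eq:offdiagonal}, take $S=A\cap B$. The summands with $k\le d$ gain a
  factor of $3y=O((d+1)/n)$ over the last bound. If $k=d+1$, then $S$ covers all
  vertices. Two increasing paths containing $S$ visit its segments in the same
  order, and traverse each segment with at least two edges in the same direction.
  So $A\ne B$ requires a segment with just one edge. The proportion of sets $S$
  with such a segment is at most $k(k-1)/(c-1)=O((d+1)^2/n)$. The sum
  in~\eqref{eq:offdiagonal} is therefore
  $O\big(\sum_d(d+1)^33^{-d}e^{2\sqrt{18d+6}}\big)=O(1)$.
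\end{proof}

\subsection{Triples of paths}

Let $\ell=\lfloor\sqrt{\log n}\rfloor$. Call a triple $(A,B,C)$ \emph{separated}
if any two of its paths share at most $\ell$ edges.

\begin{lemma}
  \label{lem:triples}
  We have $\sum|A\cap B\cap C|\,\E[I_AI_BI_C]\le n^{2+o(1)}$, where the sum is
  over separated triples.
\end{lemma}

\begin{proof}
  Fix $A$ and $B$ with $|A\cap B|\le\ell$, an edge $e\in A\cap B$, and the labels
  on $A\cup B$. If $C$ contains $e$ and completes a separated triple, then
  $S=C\cap(A\cup B)$ contains $e$ and has $c\le2\ell$ edges, forming some number
  $k$ of segments. As $A\cup B$ has maximum degree at most $4$, there are at most
  $n^{k-1}2^{O(c)}$ such sets $S$. Indeed, we may choose the lengths of the
  segments, the position of $e$ in its segment, a starting vertex for each other
  segment, and then each further step.

  By Lemma~\ref{lem:extend}, the expected number of increasing $C$ with a given
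  $S$ is at most $2^k(d+1-k)!/d!\le2^k(2/n)^{k-1}$. The expected number of
  choices for $C$ is thus at most $2^{O(\ell)}=n^{o(1)}$. Summing over $e$, $A$,
  and $B$ gives the bound $n^{o(1)}\ell\E[H^2]=n^{2+o(1)}$.
\end{proof}

\section{The threshold in $G_{n,p}$}

We use the following Poisson approximation theorem~\cite[Corollary~2.E.1]{BHJ}.
Let $X$ be a sum of indicators with means $\pi_i$, all of which are increasing
functions of a common family of independent variables. Then the total variation
distance between $X$ and a Poisson variable with the same mean is at most
$\Var[X]-\E[X]+2\sum_i\pi_i^2$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
  Label all of $K_n$, and then keep each edge independently with probability $p$.
  Given the labels, each of the $H$ Hamiltonian increasing paths survives with
  probability $\pi=p^{n-1}=(1+o(1))e^{-x}/n$. The conditional distribution of the
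  number of survivors is therefore within total variation distance
  \[
    H\pi^2+\pi^2\sum_{A\ne B}I_AI_B\big(p^{-|A\cap B|}-1\big)
  \]
  of the Poisson distribution with mean $H\pi$. By Lemma~\ref{lem:pairs}, the
  expectation of this bound is at most
  \[
    n\pi^2+\pi^2\sum_{c\le0.9n}J_c(p^{-c}-1)+O(\pi)
    =O\left(\frac{\log n}{n}\right).
  \]
  By Theorem~\ref{thm:lognormal}, $H\pi$ converges in distribution to $e^{-x}W$,
  and the theorem follows.
\end{proof}

\section{The probability of failure}

We now prove Theorem~\ref{thm:main}. Throughout this section, $t\to\infty$,
$t\le\log n$, and $\epsilon\in(0,\frac1{10})$ is fixed.

\subsection{The lower bound}

Let $\theta=-(1+\epsilon)t$, and consider the measure with density $W_\theta$,
whose total mass is $1-o(1)$. Proposition~\ref{prop:tilt} gives
\[
  \E[W_\theta H]=n\exp(-(1+\epsilon+o(1))t)
\]
and
\[
  \E[W_\theta e^{-G}]
  =\E\Bigg[\one_\cG\prod_b\frac{\psi_b(\theta-1)}{\psi_b(\theta)}\Bigg]
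  =\exp((1+o(1))|\theta|).
\]
By Markov's inequality, this measure gives mass $1-o(1)$ to the event that
$H<ne^{-t}$ and $-G\le(1+\epsilon)|\theta|$. On that event,
Proposition~\ref{prop:tilt}(i) shows that
$W_\theta\le\exp((\frac12+\epsilon+o(1))\theta^2)$. Hence
\[
  \Pr[H<ne^{-t}]\ge\exp\left(-\left(\tfrac12+\epsilon+o(1)\right)(1+\epsilon)^2t^2\right).
\]
Since $\epsilon$ is arbitrary, this is the lower bound in Theorem~\ref{thm:main}.

\subsection{Outline of the upper bound}

Set
\[
  h=\tfrac12(1-3\epsilon)^2t^2,\qquad
  \lambda=\frac1{(1-2\epsilon)t},\qquad
  a=(1-\epsilon)t,\qquad
  \delta=\frac1{\log n},\qquad
  r=\log^3n.
\]
Then $\lambda a\ge1+\epsilon$ and $e^a\le n^{1-\epsilon}$. It suffices to derive
a contradiction from the assumption that, for infinitely many $n$,
\begin{equation}
  \label{eq:assumption}
  \Pr[H<ne^{-t}]\ge e^{-h}.
\end{equation}

Informally, the argument runs as follows. Assumption~\eqref{eq:assumption} lets
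us bias the labels, one at a time and at total entropy cost about $h$, so that
few increasing paths remain. We give each path a weight which cancels the bias on
its own edges. This restores the first moment exactly and the second moment
approximately. A Cauchy--Schwarz argument then shows that a constant share of the
total weight comes from paths of weight at most $e^a$. There must be about
$ne^{-a}$ such paths, which is far more than $ne^{-t}$.

\subsection{Revealing the labels one at a time}

Fix an enumeration $e_1,\dots,e_N$ of the edges, where $N=\binom n2$, and let
$\cF_i$ be generated by the first $i$ labels. A \emph{tilt} is a law $Q$ under
which the label of $e_i$, given $\cF_{i-1}$, has a density $q_i$ on $[0,1]$ with
$e^{-\delta}\le q_i\le e^\delta$. We write $q(e_i)=q_i(f(e_i))$ for the value of
this density at the actual label. The \emph{cost} of the tilt is
$\sum_i\chi_i$, where
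\[
  \chi_i=\int_0^1\frac{(q_i(x)-1)^2}{q_i(x)}\,dx
\]
is $\cF_{i-1}$-measurable. Expectations without a subscript still refer to
independent uniform labels.

Multiplying $Q$ by $\prod_{e\in U}q(e)^{-1}$, for a set $U$ of edges, replaces
the densities for the edges of $U$ by $1$. This makes their labels independent
and uniform. So if $\Phi$ depends only on the labels of $U$, then
\begin{equation}
  \label{eq:reweight}
  \E_Q\Big[\Phi\prod_{e\in U}q(e)^{-1}\Big]=\E[\Phi].
\end{equation}

Let $\rho=\rho(f)$ be the smallest size of a set $D$ of edges such that fewer
than $ne^{-t}$ Hamiltonian increasing paths avoid $D$. Changing one label changes
$\rho$ by at most $1$, since that edge can be added to $D$.

\begin{lemma}
  \label{lem:adversary}
  Assume~\eqref{eq:assumption}. For any enumeration of the edges, there is a tilt
  $Q$ whose cost is always at most $\lambda^{-2}$, and for which
  $Q[\rho>r]=o(1)$.
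\end{lemma}

\begin{proof}
  Let $Q_0$ have density $e^{-\delta\rho}/\E[e^{-\delta\rho}]$.
  By~\eqref{eq:assumption}, this density is at most $e^{h-\delta\rho}$, so
  $Q_0[\rho>r]\le e^{h-\delta r}=o(1)$. The density changes by a factor of at
  most $e^\delta$ when one label changes, so $Q_0$ is a tilt. Its conditional
  densities satisfy $\sum_i\log q(e_i)\le h$ for every labeling.

  Let $h_i=\int q_i\log q_i$. Since $q_i=1+O(\delta)$, we have
  $h_i=(\frac12+O(\delta))\chi_i$ and $\int q_i\log^2q_i=O(h_i)$. Taking
  expectations under $Q_0$ gives $\E_{Q_0}[\sum_ih_i]\le h$. The sum of
  martingale differences $\sum_i(\log q(e_i)-h_i)$ therefore has variance $O(h)$.
  By Chebyshev's inequality, with $Q_0$-probability $1-o(1)$ we have
  $\sum_ih_i\le h+h^{2/3}$, and so the cost is at most
  $(2+o(1))h<\lambda^{-2}$.

  Define $Q$ by replacing $q_i$ with $1$ from the first index $i$ at which
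  $\chi_1+\dots+\chi_i>\lambda^{-2}$ onward. This condition is
  $\cF_{i-1}$-measurable, so $Q$ is a tilt. Its total variation distance from
  $Q_0$ is $o(1)$.
\end{proof}

\subsection{The weighted second moment}

We will call each edge either \emph{early} or \emph{late}, and enumerate the
$N_0$ early edges first. For a tilt $Q$ and a Hamiltonian path $A$, define
\[
  I_A(i)=\E[I_A\mid\cF_i],\qquad
  w_A(i)=\prod_{j\le i,\ e_j\in A}q(e_j)^{-1},\qquad
  M_A(i)=I_A(i)\,w_A(i).
\]
Here $I_A(i)$ is computed for uniform labels, and depends only on the revealed
labels of $A$. The process $M_A$ is a martingale under $Q$, with mean
$1/(n-1)!$.

Very large weights would spoil the second moment, so we stop this martingale. Let
$T_A$ be the first $i\ge N_0$ with $w_A(i)>e^a$, or $N$ if there is none, and
let
\[
  Z=\frac1n\sum_AM_A(T_A).
\]
We also write $z_c=\min\{e^{\delta c},e^{a+\delta(n-c)}\}$. By
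Lemma~\ref{lem:pairs}, for large $n$,
\begin{equation}
  \label{eq:zJ}
  z_cJ_c=O\big(n^2e^{-\beta c/2}+n^{2-\epsilon}e^{-\beta(n-c)/2}\big).
\end{equation}

\begin{lemma}
  \label{lem:weighted}
  The late edges can be chosen so that every tilt $Q$ satisfies
  $\E_Q[Z^2]\le e+o(1)$.
\end{lemma}

\begin{proof}
  Fix $A$ and $B$, and let $T=\min\{T_A,T_B\}$. After time $T$, one of the two
  stopped martingales is constant, so
  $\E_Q[M_A(T_A)M_B(T_B)]=\E_Q[M_A(T)M_B(T)]$. Let $S_T$ be the set of edges of
  $A\cap B$ revealed by time $T$. Then
  \[
    M_A(T)M_B(T)=U(T)\prod_{e\in S_T}q(e)^{-1},\quad\text{where}\quad
    U(i)=I_A(i)I_B(i)\prod_{j\le i,\ e_j\in A\cup B}q(e_j)^{-1}.
  \]
  We bound the two factors separately.

  The set $S_T$ is an initial segment of $A\cap B$ in the enumeration. Fix such
  an initial segment $S$. Let $i_0$ be the index of its last edge, or $0$ if it
  is empty. Let $i_1+1$ be the index of the next common edge, with $i_1=N$ if
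  there is none. Then $S_T=S$ exactly when $i_0\le T\le i_1$. On this interval
  $U$ is a nonnegative martingale under $Q$, because each newly revealed edge
  lies on at most one of the two paths. Optional stopping
  and~\eqref{eq:reweight} give
  \[
    \E_Q[U(T);\ S_T=S]\le\E_Q[U(i_0)]=\E[I_A(i_0)I_B(i_0)]=J(A,B,S).
  \]

  Next, $\prod_{e\in S_T}q(e)^{-1}\le e^{\delta|S_T|}$ always. If $S_T$ contains
  a late edge, then $T>N_0$, so $w_A(T)\le e^\delta w_A(T-1)\le e^{a+\delta}$.
  The product over $S_T$ omits at most $n-1-|S_T|$ factors of $w_A(T)$, so in
  this case it is at most $z_{|S_T|}$. If $S_T$ contains no late edge, then it
  equals the set $S_{A,B}$ of all early edges of $A\cap B$. Altogether,
  \[
    n^2\E_Q[Z^2]\le\sum_{A,B}\Bigg(e^{\delta|S_{A,B}|}J(A,B,S_{A,B})
    +\sum_{\substack{S\subseteq A\cap B\\ S\text{ has a late edge}}}
    z_{|S|}J(A,B,S)\Bigg).
  \]

  The right-hand side does not depend on $Q$. We average it over a random choice
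  in which each edge is late independently with probability $\delta$. A set
  $S\subseteq A\cap B$ of size $c$ equals $S_{A,B}$ with probability
  $(1-\delta)^c\delta^{|A\cap B|-c}\le e^{-\delta c}\delta^{|A\cap B|-c}$. It has
  a late edge with probability at most $\min\{1,\delta c\}$. So the average is at
  most
  \[
    \E[H^2]+\delta\sum_cJ_c+\sum_c\min\{1,\delta c\}\,z_cJ_c
    =\E[H^2]+O(\delta n^2+n^{2-\epsilon}),
  \]
  by Lemma~\ref{lem:pairs} and~\eqref{eq:zJ}. By~\eqref{eq:LL} this is
  $(e+o(1))n^2$, and some choice of late edges does at least as well as the
  average.
\end{proof}

\subsection{Bounding the weights}

Fix the enumeration given by Lemma~\ref{lem:weighted}, and the tilt $Q$ given by
Lemma~\ref{lem:adversary} for this enumeration. Let $Q'$ be the slightly weaker
tilt with densities
\[
  q_i'=(1-\lambda)q_i+\lambda.
\]
Define $w'_A$ and $M'_A$ from $Q'$ in the same way as $w_A$ and $M_A$ were
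defined from $Q$. The stopping times $T_A$ and the variable $Z$ remain those of
$Q$. Let
\[
  Y_A=\frac1n\,I_A\,w'_A(N)\,\one\{w'_A(N)\le e^a\},\qquad Y=\sum_AY_A.
\]

\begin{lemma}
  \label{lem:firstmoment}
  We have $Q'[\rho>r]=o(1)$ and $\E_{Q'}[Y]\ge1-e^{-\epsilon}-o(1)$.
\end{lemma}

\begin{proof}
  The density of $Q'$ with respect to $Q$ is $R=\prod_ig(e_i)$, where
  $g(e)=1-\lambda+\lambda/q(e)$. We have
  $\E_Q[g(e_i)^2\mid\cF_{i-1}]=1+\lambda^2\chi_i$, so
  $R^2/\prod_i(1+\lambda^2\chi_i)$ has mean $1$ under $Q$. The cost of $Q$ is at
  most $\lambda^{-2}$, and therefore $\E_Q[R^2]\le e$. Cauchy--Schwarz now gives
  $Q'[\rho>r]=o(1)$, and with Lemma~\ref{lem:weighted} it also gives
  \begin{equation}
    \label{eq:CS}
    \E_{Q'}[Z]=\E_Q[RZ]\le e+o(1).
  \end{equation}

  By the weighted AM--GM inequality, $g(e)\ge q(e)^{-\lambda}$. Multiplying over
  the revealed edges of $A$ gives
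  \begin{equation}
    \label{eq:AMGM}
    w_A(i)\ge w'_A(i)\,w_A(i)^\lambda.
  \end{equation}
  Let $\cB_A$ be the event that $w_A(T_A)>e^a$. On $\cB_A$,
  inequality~\eqref{eq:AMGM} shows that $M_A(T_A)\ge e^{\lambda a}M'_A(T_A)$.
  So~\eqref{eq:CS} implies that
  \[
    \frac1n\sum_A\E_{Q'}[M'_A(T_A);\ \cB_A]
    \le e^{-\lambda a}(e+o(1))\le e^{-\epsilon}+o(1).
  \]
  On the other hand, $M'_A$ is a martingale under $Q'$, so
  $\frac1n\sum_A\E_{Q'}[M'_A(T_A)]=1$. When $\cB_A$ fails, we have $T_A=N$,
  and~\eqref{eq:AMGM} gives $w'_A(N)\le w_A(N)^{1-\lambda}\le e^a$. In that case
  $\frac1nM'_A(T_A)=Y_A$. Subtracting the two estimates proves the lemma.
\end{proof}

\subsection{Completing the proof}

We show that $Y$ is bounded below with constant probability under $Q'$, and that
no small set of edges accounts for much of it.

Suppose that $|A\cap B|=c$. The product $w'_A(N)w'_B(N)$ has one factor
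$q'(e)^{-1}$ for each edge of $A\cup B$, and a second factor for each common
edge. When $w'_A(N)\le e^a$, the product of these $c$ extra factors is at most
$z_c$. So~\eqref{eq:reweight} gives
\begin{equation}
  \label{eq:YY}
  \E_{Q'}[Y_AY_B]\le n^{-2}z_c\E[I_AI_B].
\end{equation}
By~\eqref{eq:zJ}, it follows that $\E_{Q'}[Y^2]=O(1)$.
Lemma~\ref{lem:firstmoment} and the Paley--Zygmund inequality then provide a
constant $\eta=\eta(\epsilon)>0$ such that
\begin{equation}
  \label{eq:PZ}
  Q'[Y\ge\eta]\ge\eta.
\end{equation}

Next, let $Y(e)=\sum_{A\ni e}Y_A$, and define
\[
  \Sigma_2=\sum_{|A\cap B|>\ell}Y_AY_B,\qquad
  \Sigma_3=\sum_{(A,B,C)\text{ separated}}|A\cap B\cap C|\,Y_AY_BY_C.
\]
By~\eqref{eq:YY} and~\eqref{eq:zJ},
$\E_{Q'}[\Sigma_2]=O(e^{-\beta\ell/2}+n^{-\epsilon})$. A separated triple has at
most $3\ell$ extra factors, so~\eqref{eq:reweight} and Lemma~\ref{lem:triples}
give $\E_{Q'}[\Sigma_3]\le n^{-3}e^{3\delta\ell}n^{2+o(1)}=n^{-1+o(1)}$. Both
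expectations are smaller than any fixed power of $1/\log n$.

A triple of paths through $e$ either is separated or contains a pair counted by
$\Sigma_2$. Hence
\[
  Y(e)^3\le\Sigma_3+3\Sigma_2Y(e),
\]
and so $Y(e)\le\max\{(2\Sigma_3)^{1/3},(6\Sigma_2)^{1/2}\}$ for every edge $e$.
By Markov's inequality, $\max_eY(e)\le\log^{-4}n$ with $Q'$-probability $1-o(1)$.

By Lemma~\ref{lem:firstmoment}, with $Q'$-probability $1-o(1)$ there is also a
set $D$ of at most $r$ edges which meets all but fewer than $ne^{-t}$ of the
Hamiltonian increasing paths. Each $Y_A$ is at most $e^a/n$. When both events
occur, we therefore have
\[
  Y\le ne^{-t}\cdot\frac{e^a}{n}+\sum_{e\in D}Y(e)
  \le e^{-\epsilon t}+\frac1{\log n}=o(1).
\]
This contradicts~\eqref{eq:PZ}. Thus
$\Pr[H<ne^{-t}]<\exp(-\frac12(1-3\epsilon)^2t^2)$ for all large $n$. Since
$\epsilon$ is arbitrary, the upper bound in Theorem~\ref{thm:main} follows, and
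taking $t=\log n$ gives the statement about $\Pr[H_n=0]$. \hfill$\Box$

\end{document}
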